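\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\p{\mathbb P}
\newcommand\oo{\mathcal O}
\newcommand\mm{\mathfrak m}
\newcommand\pid{\mathfrak p}
\DeclareMathOperator{\PrePer}{PrePer}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}

\title[Preperiodic points over infinite extensions]{Uniform bounds for preperiodic points over infinite extensions with bounded local degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P05, 37P35 (primary), 37P20, 11R04 (secondary)}

\begin{document}

\begin{abstract}
Let $\phi$ be a rational function of degree $d\geq 2$ over a number field $K$, and let $K^{(k)}$ be the compositum of all extensions of $K$ of degree at most $k$. We bound the number of preperiodic points of $\phi$ in $K^{(k)}$ in terms of $d$, $k$, $[K:\Q]$ and the number of places of bad reduction. This number was known to be finite, by arguments that depend on the height of $\phi$. We also show that the totally $p$-adic preperiodic points of a map over $\Q$ with good reduction at $p$ have degree bounded in terms of $d$ and $p$ alone.
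\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and let $\phi\colon\p_1\to\p_1$ be a rational function of degree $d\geq2$ with coefficients in $K$. Write $\phi^n$ for its $n$-th iterate and $O_\phi(P)=\{\phi^n(P)\mid n\geq0\}$ for the orbit of a point $P$. The point is \emph{preperiodic} when its orbit is finite. It is \emph{periodic} when some $\phi^n$ with $n\geq1$ fixes it, and the least such $n$ is its \emph{period}. For an algebraic extension $L$ of $K$, we denote by $\PrePer(\phi,L)$ the set of preperiodic points in $\p_1(L)$.

If $L$ is a number field, this set is finite by Northcott's theorem. Morton and Silverman \cite{MS} conjectured that its cardinality is bounded in terms of $d$ and $[L:\Q]$. Much is known when the bound may also depend on the bad reduction. The map $\phi$ has \emph{good reduction} at a finite place if it is given by two binary forms of degree $d$ whose coefficients are integral, and whose resultant is a unit, at that place. Let $S$ be a finite set of places that contains the archimedean ones and those of bad reduction. Canci \cite{C} and Canci and Paladino \cite{CP} used $S$-unit equations to bound the size of a finite orbit in $\p_1(K)$ in terms of $|S|$. For fixed $d$ and $[K:\Q]$, bounds of order $|S|\log|S|$ for $\#\PrePer(\phi,K)$ are due to Benedetto \cite{B} for polynomials and to Yap \cite{Y} in general. The dependence on $d$ is studied in \cite{CTV}. Bounds that do not involve $S$ were obtained by Zhang \cite{Zh} for $z^d+c$ with $d\geq4$, and by Looper \cite{Lo} for all polynomials under a consequence of Vojta's conjecture. (A proof of Vojta's conjecture has recently been announced \cite{OA}. We do not use it.) All these results concern points of bounded degree, and so does the conjecture of Morton and Silverman itself.

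Here we consider points of unbounded degree. The main example is the compositum $K^{(k)}$ of all extensions of $K$ of degree at most $k$. Bombieri and Zannier \cite{BZ} proved that Northcott's theorem holds in $K^{(2)}$ and asked about $k\geq3$, a question that to our knowledge is still open. Its dynamical consequences go back to a problem of Narkiewicz and were studied by Dvornicich and Zannier \cite{DZ}. Pottmeyer \cite{Po} obtained these consequences by $p$-adic equidistribution, and his work shows that $\PrePer(\phi,K^{(k)})$ is always finite.

These arguments are not uniform in $\phi$. The error term in the equidistribution theorem \cite{FRL} grows with the height of $\phi$, so it gives no information on Galois orbits that are small compared with that height. For elliptic curves over $\Q$, on the other hand, the torsion over $\Q^{(2)}$ and over $\Q^{(3)}$ is uniformly bounded, and has even been classified \cite{LL,Fu,DLNS}. This raises the problem of whether uniform boundedness in terms of bad reduction extends from $K$ to $K^{(k)}$. We show that it does, and that it extends to every Galois extension of finite exponent.

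\begin{theorem}\label{main}
For all integers $d\geq2$ and $m,s\geq1$ there is an effectively computable number $C(d,m,s)$ with the following property. Let $K$ be a number field and let $S$ be a set of $s$ places of $K$ that includes the archimedean ones. Let $\phi\in K(z)$ have degree $d$ and good reduction outside $S$. If $L/K$ is a Galois extension, finite or infinite, whose group has exponent at most $m$, then
$$\#\PrePer(\phi,L)\leq C(d,m,s).$$
In particular $\#\PrePer(\phi,K^{(k)})\leq C(d,k!,s)$ for every $k\geq1$.
\end{theorem}

The degree of $K$ does not appear because $[K:\Q]\leq2s$. We know of no earlier bound for general maps that is independent of the height, even for monic polynomials in $\Z[z]$ of a given degree and $L=\Q^{(2)}$.

Theorem \ref{main} comes from a statement at a single prime, in which no height occurs. Let $E$ be a finite extension of $\Q_p$, with ramification index $e$ and with residue field of cardinality $q$. Put
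\begin{equation}\label{constants}
Q=q^{e+1},\qquad \kappa=e\lfloor\log_pd\rfloor,\qquad R=4d(\kappa+1)(q+1).
\end{equation}

\begin{theorem}\label{conj}
Let $F$ be a subfield of $E$, and let $\phi\in F(z)$ have degree $d\geq2$ and good reduction over $E$. Let $P\in\p_1(\overline E)$ be algebraic of degree $D$ over $F$, and let $N$ be the number of conjugates of $P$ over $F$ that lie in $\p_1(E)$.
\begin{itemize}
\item[a)] If $\phi^n(P)\in\p_1(F)$ for some $n\geq0$, then $N\leq(1+dQ\log_2D)^R$.
\item[b)] If $P$ is preperiodic, then $N\leq d^{Q^2}(1+dQ\log_2D)^R$.
\end{itemize}
\end{theorem}

For periodic points, a uniform bound follows from the classical estimates for periods in $p$-adic fields \cite{MS,Pe,Zi}; see \cite{RZ} for recent sharp results. The difficulty lies in the points that fall onto an attracting cycle. A fixed map has only finitely many of these in $\p_1(E)$; compare \cite[\S3.1]{DF}. But their number is unbounded as the map varies, already among monic quadratic polynomials over $\Z$ (Example \ref{exlog}). So we do not bound the size of the tree of preimages in $\p_1(E)$. We restrict the way in which it can branch, and we compare this with a Galois orbit, which branches at all the vertices of a level as soon as it branches at one.

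Theorem \ref{conj} also applies to fields that are neither Galois nor of bounded local degree. Let $\pid$ be a finite place of $K$, let $E$ be a finite extension of $K_\pid$ and let $0<\theta\leq1$. We call an algebraic extension $L/K$ \emph{$(E,\theta)$-split} if every number field $K'$ with $K\subset K'\subset L$ has at least $\theta[K':K]$ embeddings into $E$ over $K$. For instance, the field of all totally $p$-adic numbers is a $(\Q_p,1)$-split extension of $\Q$.

\begin{corollary}\label{split}
Let $L/K$ be $(E,\theta)$-split, and let $\phi\in K(z)$ have degree $d\geq2$ and good reduction at $\pid$. Then every $P\in\PrePer(\phi,L)$ satisfies
$$[K(P):K]\leq\theta^{-2}d^{2Q^2}(3dQR)^{2R}.$$
If moreover $\phi$ has good reduction outside a finite set $S$ containing the archimedean places, then $\#\PrePer(\phi,L)$ is effectively bounded in terms of $d$, $E$, $\theta$ and $|S|$.
\end{corollary}

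The first assertion assumes nothing at the places other than $\pid$. It therefore gives bounds that do not involve $S$.

\begin{corollary}\label{oneprime}
Let $L/K$ be $(E,\theta)$-split and let $d\geq2$.
\begin{itemize}
\item[a)] For $c\in K$ integral at $\pid$, the number $\#\PrePer(z^d+c,L)$ is bounded in terms of $d$, $E$, $\theta$ and $[K:\Q]$.
\item[b)] If the conjecture of Morton and Silverman holds for maps of degree $d$ on $\p_1$, then the same is true of $\#\PrePer(\phi,L)$ for all $\phi\in K(z)$ of degree $d$ with good reduction at $\pid$.
\end{itemize}
\end{corollary}

We do not remove the dependence on $s$ from Theorem \ref{main} for general maps, and we treat only $\p_1$. Some other restrictions cannot be avoided. Corollary \ref{split} is false without good reduction at $\pid$, and its analogue over global function fields is false. The bound in Theorem \ref{conj}~a) cannot be made independent of $D$.

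The paper is organized as follows. Section \ref{prel} collects the facts on residue discs, periods and finite orbits that we need. Section \ref{local} contains the main step, a bound for sets of preimages in $\p_1(E)$. In Section \ref{global} we deduce the results stated above and give the examples that show their limits.

\section{Preliminaries}\label{prel}

We keep the notation $E,p,e,q$ and \eqref{constants}. Let $\oo$ be the ring of integers of $E$ and $\mm$ its maximal ideal. Let $v$ be the valuation with $v(E^*)=\Z$. Thus $v(p)=e$, and $v(i)\leq\kappa$ for $1\leq i\leq d$. In Subsections \ref{discs} and \ref{periods} and in Section \ref{local}, the map $\phi\in E(z)$ has degree $d\geq2$ and good reduction.

\subsection{Residue discs}\label{discs}
A \emph{residue disc} is one of the $q+1$ fibres of the reduction map $\p_1(E)\to\p_1(\F_q)$. Since $\phi$ commutes with reduction, it sends each residue disc into a residue disc. For points written with coprime coordinates in $\oo$, the logarithmic distance is
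$$\delta([x:y],[x':y'])=v(xy'-x'y)\in\{0,1,2,\ldots,\infty\}.$$
It is positive exactly when the two points lie in the same residue disc. The group $\PGL_2(\oo)$ preserves $\delta$ and acts transitively on $\p_1(E)$. The residue disc of $0$ is $\mm$, and there $\delta(x,y)=v(x-y)$.

\begin{lemma}\label{series}
Let $g\in E(z)$ have degree $n\geq1$ and good reduction, and suppose that $g(0)\in\mm$. Then $g$ is given on $\mm$ by a series $\sum_{i\geq0}a_iz^i\in\oo[[z]]$, and $a_i$ is a unit for some $1\leq i\leq n$. For $t\geq1$ and $x,y\in\mm^t$ we have
\begin{equation}\label{quot}
g(x)-g(y)\in(x-y)(a_1+\mm^t).
\end{equation}
\end{lemma}

\begin{proof}
Write $g=G/H$, where $G,H\in\oo[z]$ have degree at most $n$ and their reductions are nonzero and coprime. From $g(0)\in\mm$ we get $G(0)\in\mm$. Hence $H(0)$ is a unit and $H$ is invertible in $\oo[[z]]$. The reduction of $G/H$ vanishes at $0$ to an order between $1$ and $n$, which gives the unit coefficient. Finally $x^i-y^i\in(x-y)\mm^t$ for $i\geq2$.
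\end{proof}

For each $P\in\p_1(E)$ fix $\gamma_P\in\PGL_2(\oo)$ with $\gamma_P(P)=0$, and put
$$g_P=\gamma_{\phi(P)}\circ\phi\circ\gamma_P^{-1}.$$
This map has degree $d$, has good reduction and fixes $0$. Apply \eqref{quot} to $g_P$ with $t=1$. According as $a_1$ is a unit or not, the residue disc $U$ of $P$ is of one of two types:
\begin{itemize}
\item \emph{isometric}: $\delta(\phi(x),\phi(y))=\delta(x,y)$ for all $x,y\in U$;
\item \emph{contracting}: $\delta(\phi(x),\phi(y))\geq\delta(x,y)+1$ for all $x,y\in U$.
\end{itemize}
In particular $\phi$ never decreases $\delta$.

\subsection{Periods}\label{periods}
Sharper forms of the next lemma are in \cite{MS,Pe,Zi}. We include a short proof of the form that we use.

\begin{lemma}\label{period}
Every periodic point of $\phi$ in $\p_1(E)$ has period less than $Q^2$.
\end{lemma}

\begin{proof}
After a conjugation in $\PGL_2(\oo)$, the point is $0$. The relation $\delta\geq e+1$ divides $\p_1(E)$ into $(q+1)q^e$ classes. The map $\phi$ acts on these classes, and the class $\mm^{e+1}$ of $0$ is periodic. So some $g=\phi^a$ with $1\leq a\leq(q+1)q^e$ maps $\mm^{e+1}$ into itself. Apply Lemma \ref{series} to $g$. If $a_1\in\mm$, then $g$ is a strict contraction of $\mm^{e+1}$, and its periodic point $0$ is fixed.

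Otherwise let $b\leq(q-1)q^e$ be the order of $a_1$ in $(\oo/\mm^{e+1})^*$. By \eqref{quot}, every iterate $h$ of $g^b$ satisfies $h(x)-h(y)\in(x-y)(1+\mm^{e+1})$ on $\mm^{e+1}$. If $g^b(0)\neq0$, we can choose $h$ so that $0$ has prime period $\ell$ under $h$. Then
$$0=\sum_{j=0}^{\ell-1}\bigl(h^{j+1}(0)-h^j(0)\bigr)\in h(0)\,(\ell+\mm^{e+1}).$$
This is impossible, because $h(0)\neq0$ and $v(\ell)\leq e$. So in both cases the period is at most $(q^2-1)q^{2e}<Q^2$.
\end{proof}

\subsection{Finite orbits over number fields}
Our global input is the following theorem, which rests on the $S$-unit equation.

\begin{theorem}[Canci and Paladino {\cite[Theorem 1]{CP}}]\label{cp}
Let $K$ be a number field of degree $n$, and let $S$ be a set of $s$ places of $K$ including the archimedean ones. If $\phi\in K(z)$ has good reduction outside $S$ and $P\in\p_1(K)$ is preperiodic, then $|O_\phi(P)|\leq\eta(n,s)$, where
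$$\eta(n,s)=\max\Bigl\{(2^{16s-8}+3)\bigl(12s\log(5s)\bigr)^n,\ \bigl(12(s+2)\log(5s+5)\bigr)^{4n}\Bigr\}.$$
\end{theorem}

The next result is needed only for Corollary \ref{oneprime}~a). The \emph{eventual period} of a preperiodic point is the period of the periodic points in its orbit.

\begin{theorem}[Doyle and Poonen {\cite[Theorem 1.8]{DP}}]\label{dp}
Fix $d\geq2$ and $n,\ell\geq1$. There is a number $B(d,n,\ell)$ such that, for every number field $K$ of degree at most $n$ and every $c\in K$, the polynomial $z^d+c$ has at most $B(d,n,\ell)$ preperiodic points in $K$ of eventual period at most $\ell$.
\end{theorem}

A bound for the size of the orbits gives a bound for the number of points, whatever their fields of definition.

\begin{lemma}\label{count}
Let $\phi\in K(z)$ have degree $d\geq2$ and let $B\geq1$ be an integer. At most $B(B+1)d^B$ points $P\in\p_1(\overline K)$ satisfy $|O_\phi(P)|\leq B$.
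\end{lemma}

\begin{proof}
Such a point solves one of the $B(B+1)/2$ equations $\phi^i(P)=\phi^j(P)$ with $0\leq i<j\leq B$. The maps $\phi^i$ and $\phi^j$ are distinct, since their degrees differ. So they agree at no more than $d^i+d^j\leq2d^B$ points.
\end{proof}

\section{Bound for the number of local preimages}\label{local}

We shall cut $\p_1(E)$ into a bounded number of pieces. Every orbit will visit the pieces in a fixed order, and inside each piece all the iterates of $\phi$ will be boundedly many-to-one. The pieces depend on $\phi$, and an orbit may stay in one of them for an arbitrarily long time, but their number depends only on $d$ and $E$.

The first lemma is an argument with Newton polygons. It says that, outside a bounded number of circles, each $g_P$ behaves like a monomial.

\begin{lemma}\label{annuli}
Let $g=\sum_{i\geq1}a_iz^i\in\oo[[z]]$, where $a_i$ is a unit for some $i\leq d$. There is a set $T_g$ of at most $2d(\kappa+1)-2$ positive integers such that the following holds for every nonzero $x\in\mm$ with $t=v(x)\notin T_g$.
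\begin{itemize}
\item[a)] $v(g(x))=\min_{i\geq1}\,(v(a_i)+it)$.
\item[b)] If $y\in x(1+\mm^{e+1})$ and $y\neq x$, then $g(y)\in g(x)(1+\mm^{e+1})$ and $g(y)\neq g(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
For an integer $t\geq0$ put $\lambda_j(t)=v(a_j)+jt$, and let $i(t)$ be the least index $j\geq1$ that minimizes $\lambda_j(t)$. By hypothesis $i(0)\leq d$. If $j>i(t)$, then $\lambda_j(t+1)>\lambda_{i(t)}(t+1)$. Hence $i(t+1)\leq i(t)$, and there are at most $d-1$ integers $u\geq0$ with $i(u+1)\neq i(u)$.

Let $T_g$ consist of the integers $1,\ldots,\kappa$ and of the positive integers $t$ such that $t-\kappa-1\leq u\leq t+\kappa$ for one of these $u$. Then
$$|T_g|\leq\kappa+(d-1)(2\kappa+2)\leq2d(\kappa+1)-2.$$

Let $t\geq1$ lie outside $T_g$. Then $t-\kappa-1\geq0$, and $i(t-\kappa-1)$ and $i(t+\kappa+1)$ are the same index $i\leq d$. The function $\lambda_j-\lambda_i$ has slope $j-i$ and is nonnegative at both $t-\kappa-1$ and $t+\kappa+1$. Therefore
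\begin{equation}\label{margin}
\lambda_j(t)\geq\lambda_i(t)+\kappa+1\qquad\text{for all }j\neq i.
\end{equation}
This proves a), with $v(g(x))=\lambda_i(t)$.

For b), write $y=\zeta x$ and $w=v(\zeta-1)$, so that $e<w<\infty$. For a prime $\ell$ we have $(\zeta^\ell-1)/(\zeta-1)\equiv\ell$ modulo $\mm^w$, and $v(\ell)<w$. So $v(\zeta^\ell-1)=w+v(\ell)$. By induction on the number of prime factors, $v(\zeta^j-1)=w+v(j)$ for all $j\geq1$. Now consider
$$g(y)-g(x)=\sum_{j\geq1}a_jx^j(\zeta^j-1).$$
The term of index $i$ has valuation $\lambda_i(t)+w+v(i)\leq\lambda_i(t)+w+\kappa$. By \eqref{margin}, every other term has larger valuation. So $v(g(y)/g(x)-1)=w+v(i)$, which is finite and greater than $e$.
\end{proof}

We now construct the pieces. As in \cite[\S4]{CP}, we treat indifferent and attracting cycles separately.

\begin{proposition}\label{pieces}
The set $\p_1(E)$ is a disjoint union of sets $A_1,\ldots,A_R$, some possibly empty, with the following properties.
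\begin{itemize}
\item[(i)] $\phi(A_r)\subset A_r\cup A_{r+1}\cup\cdots\cup A_R$ for every $r$.
\item[(ii)] For every $r$, every $w\in A_r$ and every $n\geq0$, at most $Q$ points $x\in A_r$ satisfy $\phi^n(x)=w$.
\end{itemize}
\end{proposition}

\begin{proof}
The map $\phi$ acts on the set of the $q+1$ residue discs. For $1\leq j\leq q$, let $W_j$ be the union of the discs that reach a periodic disc for the first time after $j$ steps. Let $I$ be the union of the cycles of discs in which every disc is isometric. Let $\Omega$ be the union of the remaining cycles of discs. These sets partition $\p_1(E)$.

Let $U$ be a disc of $\Omega$, of period $a$. Its cycle contains a contracting disc, so $\phi^a$ is a strict contraction of the complete space $U$ and has exactly one fixed point there. Let $\Pi$ be the set of these fixed points. It has one point in each disc of $\Omega$, and $\phi$ permutes it. For $x\in\Omega$, lying in the disc of $P\in\Pi$, put
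$$\rho(x)=\delta(x,P)=v(\gamma_P(x))\in\{1,2,\ldots,\infty\}.$$
Then $\rho(\phi(x))\geq\rho(x)$.

Let $T$ be the union of the sets $T_{g_P}$ of Lemma \ref{annuli}, for $P\in\Pi$. Divide the positive integers into blocks: the singletons $\{t\}$ with $t\in T$, and the maximal intervals disjoint from $T$. Call the blocks $J_1,\ldots,J_h$, in increasing order. Then $h\leq2|T|+1$. The pieces are, in this order,
$$W_q,\ \ldots,\ W_1,\quad I,\quad\rho^{-1}(J_1),\ \ldots,\ \rho^{-1}(J_h),\quad\Pi.$$
Their number is at most
$$q+3+2|T|\leq q+3+2(q+1)\bigl(2d(\kappa+1)-2\bigr)\leq R,$$
and we add empty sets to reach $R$. Property (i) holds by construction.

We prove (ii). By (i), if $x$ and $\phi^n(x)$ lie in the same piece, then so do all the iterates between them. In a piece $W_j$ this forces $n=0$. On $I$ and on $\Pi$ the map $\phi$ is injective. It remains to consider a piece $\rho^{-1}(J)$, where $J$ is a block.

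Let $X$ be the set of $x\in\rho^{-1}(J)$ with $\phi^n(x)=w$, and assume that $X$ is not empty. Since $\phi$ permutes the discs of $\Omega$, the set $X$ lies in the disc of a single point $P\in\Pi$. Then $\phi^j(X)$ lies in the disc of $P_j=\phi^j(P)$.

\emph{Case $J=\{t\}$ with $t\in T$.} For $x\in X$ we have $\rho(\phi^j(x))=t$ for $0\leq j\leq n$. So none of the discs of $P_0,\ldots,P_{n-1}$ is contracting. Hence $\phi^n$ is injective on the disc of $P$, and $|X|=1$.

\emph{Case $J\cap T=\emptyset$.} Lemma \ref{annuli} applies to $g_{P_j}$ at the point $\gamma_{P_j}(\phi^j(x))$, for all $x\in X$ and $0\leq j<n$. The minimum in part a) of the lemma is a strictly increasing function of $t$. So $\rho(\phi^{j+1}(x))$ determines $\rho(\phi^j(x))$. Going backwards from $w$, we see that $\rho$ is constant on $X$.

The elements $\gamma_P(x)$ with $x\in X$ thus have the same valuation. They lie in at most $(q-1)q^e$ cosets of $1+\mm^{e+1}$ in $E^*$. If two distinct points of $X$ gave the same coset, then $n$ applications of part b) of the lemma would show that their images under $\phi^n$ are distinct. Hence $|X|\leq(q-1)q^e\leq Q$.
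\end{proof}

We can now prove the main local result. The count is in the spirit of the Sauer--Shelah lemma for trees.

\begin{theorem}\label{tree}
Let $Z\subset\p_1(E)$ be a set such that $\phi^n(Z)$ is a single point. Suppose that there are at most $b$ integers $j$ with $0\leq j<n$ for which $\phi$ is not injective on $\phi^j(Z)$. Then
$$|Z|\leq(1+bdQ)^R.$$
In particular, every point has at most $(1+ndQ)^R$ preimages under $\phi^n$ in $\p_1(E)$.
\end{theorem}

\begin{proof}
Let $\phi^n(Z)=\{w\}$, with $w\in A_r$. We show by induction on $r$, for all $n$ and $Z$ at once, that $|Z|\leq(1+bdQ)^r$.

Form the finite rooted tree whose vertices of level $j$, for $0\leq j\leq n$, are the pairs $(j,x)$ with $x\in\phi^j(Z)$. The root is $(n,w)$, and the parent of $(j,x)$ is $(j+1,\phi(x))$. Every vertex of positive level has at least one child and at most $d$ children.

Call $(j,x)$ \emph{inner} if $x\in A_r$, and \emph{outer} otherwise. By Proposition \ref{pieces}~(i), the parent of an inner vertex is inner, and the point $x$ of an outer vertex lies in some $A_{r'}$ with $r'<r$. By Proposition \ref{pieces}~(ii), each level contains at most $Q$ inner vertices.

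Let $\mathcal T$ be the subtree formed by the inner vertices and their children. A vertex with two or more children in $\mathcal T$ is inner, and its level is $j+1$ for one of the at most $b$ exceptional integers $j$. So there are at most $bQ$ such vertices. The number of leaves of a finite rooted tree is $1+\sum(c-1)$, where $c$ runs over the numbers of children of the vertices that are not leaves. Therefore $\mathcal T$ has at most $1+bQ(d-1)$ leaves.

Let $z\in Z$. If $(0,z)$ is inner, it is a leaf of $\mathcal T$. Otherwise the last outer vertex on the path from $(0,z)$ to the root is a leaf of $\mathcal T$. In this way we attach a leaf to each point of $Z$.

An inner leaf is attached to just one point. If $r=1$ there are no outer vertices, and the proof is complete. If $r>1$, the points attached to an outer leaf $(j,x)$ form a subset $Z'\subset Z$ with $\phi^j(Z')=\{x\}$. This subset satisfies the hypothesis with the same $b$, so $|Z'|\leq(1+bdQ)^{r-1}$ by induction. Summing over the leaves gives $|Z|\leq(1+bdQ)^r$.
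\end{proof}

\section{Bound for the number of preperiodic points}\label{global}

We first apply Theorem \ref{tree} to Galois orbits.

\begin{proof}[Proof of Theorem \ref{conj}]
Let $Y$ be the set of the $D$ conjugates of $P$ over $F$, and put $Z=Y\cap\p_1(E)$. Then $N=|Z|$, and we may assume that $Z$ is not empty.

Since $\phi$ is defined over $F$, the set $\phi^j(Y)$ consists of the conjugates of $\phi^j(P)$. Its cardinality is $D_j=[F(\phi^j(P)):F]$, and $D_{j+1}$ divides $D_j$. If $\phi$ is not injective on $\phi^j(Y)$, then $D_{j+1}\leq D_j/2$. This can happen for at most $\log_2D$ values of $j$. The same bound then holds with $Y$ replaced by any of its subsets.

a) The set $\phi^n(Z)$ is a single point, so Theorem \ref{tree} applies with $b=\lfloor\log_2D\rfloor$.

b) Choose $n$ such that $\phi^n(P)$ is periodic, of period $\ell$. All the points of $\phi^n(Y)$ have period $\ell$, and one of them lies in $\p_1(E)$. Hence $\ell<Q^2$ by Lemma \ref{period}. As $\phi^\ell$ has at most $d^\ell+1$ fixed points, we get $|\phi^n(Z)|\leq d^{Q^2}$. Now apply Theorem \ref{tree} to each fibre of the map $\phi^n\colon Z\to\phi^n(Z)$.
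\end{proof}

\begin{lemma}\label{degree}
In the situation of Theorem \ref{conj}~b), suppose that $N\geq\theta D$ with $\theta>0$. Then $D\leq\theta^{-2}d^{2Q^2}(3dQR)^{2R}$.
\end{lemma}

\begin{proof}
Since $\log_2y\leq y$ for $y\geq1$, we have $\log_2D\leq2RD^{1/(2R)}$. Hence $1+dQ\log_2D\leq3dQR\,D^{1/(2R)}$. Theorem \ref{conj}~b) then gives $\theta D\leq d^{Q^2}(3dQR)^RD^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $S$ contains the archimedean places, we have $[K:\Q]\leq2s$, and $S$ has at most $s-1$ finite places. So among the first $s$ primes greater than $m$ there is a prime $p$ that lies under no place of $S$. Fix a place $\pid$ of $K$ above $p$.

Let $P\in\PrePer(\phi,L)$ and let $M\subset L$ be the Galois closure of $K(P)/K$. Let $E$ be the completion of $M$ at a place above $\pid$. We bound $[E:K_\pid]$ by a standard argument (compare \cite{Ch}). The group $\Gal(E/K_\pid)$ is a subgroup of $\Gal(M/K)$, so its elements have order at most $m<p$. Hence $E/K_\pid$ is tamely ramified. The inertia group and the quotient by it are then both cyclic, of order at most $m$. It follows that
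$$[E:\Q_p]\leq2sm^2.$$
So $p$, $q$ and $e$, and with them $Q$ and $R$, are effectively bounded in terms of $d$, $m$ and $s$.

The map $\phi$ has good reduction over $E$, and all the conjugates of $P$ over $K$ lie in $\p_1(E)$. Lemma \ref{degree}, with $F=K$ and $\theta=1$, gives
$$[K(P):K]\leq\Delta$$
for an effectively computable integer $\Delta=\Delta(d,m,s)$.

The field $K(P)$ has degree at most $2s\Delta$ over $\Q$. It has at most $s\Delta$ places above $S$, and $\phi$ has good reduction at all its other places. The function $\eta$ of Theorem \ref{cp} is increasing in both variables, so
$$|O_\phi(P)|\leq B:=\lceil\eta(2s\Delta,s\Delta)\rceil.$$
The number $B$ does not depend on $P$. By Lemma \ref{count} we may take $C(d,m,s)=B(B+1)d^B$.

Finally, $K^{(k)}/K$ is Galois, and its group embeds in a product of symmetric groups on at most $k$ letters. Its exponent therefore divides $k!$.
\end{proof}

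\subsection{Proof of Corollary \ref{split}}
Let $P\in\PrePer(\phi,L)$. The embeddings of $K(P)$ into $E$ over $K$ correspond bijectively to the conjugates of $P$ in $\p_1(E)$. So Lemma \ref{degree} applies with $F=K$ and gives the first assertion. Let $\Delta$ be the integer part of the bound obtained. Theorem \ref{cp}, applied over $K(P)$, gives $|O_\phi(P)|\leq\eta(2|S|\Delta,|S|\Delta)$. The second assertion now follows from Lemma \ref{count}.\qed

\subsection{Proof of Corollary \ref{oneprime}}
In both parts the map $\phi$ has good reduction at $\pid$. Let $P\in\PrePer(\phi,L)$. By Corollary \ref{split}, the orbit of $P$ lies in $\p_1(K(P))$, where $[K(P):\Q]\leq n$ for an integer $n$ depending only on $d$, $E$, $\theta$ and $[K:\Q]$.

In a), some conjugate of $P$ lies in $\p_1(E)$, so the eventual period of $P$ is less than $Q^2$ by Lemma \ref{period}. Theorem \ref{dp} gives $|O_\phi(P)|\leq B(d,n,Q^2)+1$. In b), the conjecture bounds $|O_\phi(P)|$ in terms of $d$ and $n$. In either case we conclude by Lemma \ref{count}.\qed

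\subsection{Examples}
The first example is well known. It shows that good reduction at $\pid$ is needed in Corollary \ref{split}.

\begin{example}
Let $\phi(z)=(z^p-z)/p$. By Hensel's lemma, each element of $\Z_p$ has $p$ distinct preimages in $\Z_p$. So the $p^n$ roots of $\phi^n$ are distinct and totally $p$-adic. They are preperiodic because $\phi(0)=0$. Thus $\phi$ has infinitely many totally $p$-adic preperiodic points, although $p$ is its only prime of bad reduction.
\end{example}

The second example shows that there is no uniform bound for the number of preperiodic points in $\p_1(E)$, and that the dependence on $D$ in Theorem \ref{conj}~a) cannot be dropped.

\begin{example}\label{exlog}
Let $p$ be odd, let $n\geq1$, and put
$$\mu=2^n,\qquad\lambda=(p+1)p^\mu,\qquad\phi(z)=z^2-\lambda z.$$
The map $\phi$ has good reduction at every prime. For $0\leq j\leq n$ let $B_j=p^{2^j}(1+p\Z_p)$. Let $j\geq1$ and $w\in B_j$. After the substitution $z=p^{2^{j-1}}u$ and division by $p^{2^j}$, the equation $\phi(z)=w$ reduces to $u^2=1$ modulo $p$. So $w$ has a preimage in $B_{j-1}$. Since $\lambda\in B_n$ and $\phi(\lambda)=\phi(0)=0$, there is a preperiodic point in $\Q_p$ whose orbit has $n+2$ elements.

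Now put $a_0=2p^\nu$, with $\nu>(n+1)\mu$. If $w\in\Z_p$ is nonzero and $v(w)>2\mu$, the Newton polygon shows that $\phi(z)=w$ has a root in $\Z_p$ of valuation $v(w)-\mu$. We thus find $a_1,\ldots,a_n\in\Z_p$ with $\phi(a_j)=a_{j-1}$ and $v(a_j)=\nu-j\mu>\mu$. The other preimage $\lambda-a_j$ of $a_{j-1}$ lies in $B_n$, so it has a preimage under $\phi^{n-j}$ in $B_j$. Hence $\phi^n(z)-a_0$ has a root in each of the disjoint sets $B_1,\ldots,B_n$. This polynomial is Eisenstein at $2$. Its roots therefore have degree $D=2^n$ over $\Q$ and at least $\log_2D$ conjugates in $\Q_p$.
\end{example}

The orbit bound of \cite{CP} holds over all global fields. The last example shows that Corollary \ref{split} does not.

\begin{example}
Let $\tau$ be a variable and put $\psi(z)=z^p+\tau z$. By Lubin--Tate theory \cite{LT}, the splitting field of $\psi^n$ over $\F_p((\tau))$ is totally ramified. It is thus isomorphic to $\F_p((t))$, and in this way $\tau$ becomes a power series in $t$. The $p^n$ roots of $\psi^n$ are simple, because its derivative is the nonzero constant $\tau^n$.

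Choose $\lambda\in\F_p[t]$ close to $\tau$ in the $t$-adic topology, and put $\phi(z)=z^p+\lambda z$. If $\lambda$ is close enough, Hensel's lemma shows that $\phi^n$ also has $p^n$ distinct roots in $\F_p((t))$. So $\phi$ has at least $p^n$ preperiodic points in the maximal Galois extension of $\F_p(t)$ in which the place $t$ splits completely. Here $n$ is arbitrary, while $\phi$ has degree $p$ and good reduction at every place other than $\infty$.
\end{example}

\begin{thebibliography}{99}

\bibitem{B} R. L. Benedetto, \emph{Preperiodic points of polynomials over global fields}, J. Reine Angew. Math. 608 (2007).

\bibitem{BZ} E. Bombieri and U. Zannier, \emph{A note on heights in certain infinite extensions of $\Q$}, Rend. Lincei Mat. Appl. 12 (2001).

\bibitem{C} J. K. Canci, \emph{Finite orbits for rational functions}, Indag. Math. 18 (2007).

\bibitem{CP} J. K. Canci and L. Paladino, \emph{Preperiodic points for rational functions defined over a global field in terms of good reduction}, Proc. Amer. Math. Soc. 144 (2016); arXiv:1403.2293.

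\bibitem{CTV} J. K. Canci, S. Troncoso and S. Vishkautsan, \emph{Scarcity of finite orbits for rational functions over a number field}, arXiv:1711.04649.

\bibitem{Ch} S. Checcoli, \emph{Fields of algebraic numbers with bounded local degrees and their properties}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{DLNS} H. B. Daniels, \'A. Lozano-Robledo, F. Najman and A. V. Sutherland, \emph{Torsion subgroups of rational elliptic curves over the compositum of all cubic fields}, Math. Comp. 87 (2018).

\bibitem{DF} J. R. Doyle and X. Faber, \emph{New families satisfying the dynamical uniform boundedness principle over function fields}, arXiv:2203.06205.

\bibitem{DP} J. R. Doyle and B. Poonen, \emph{Gonality of dynatomic curves and strong uniform boundedness of preperiodic points}, Compos. Math. 156 (2020).

\bibitem{DZ} R. Dvornicich and U. Zannier, \emph{On the properties of Northcott and of Narkiewicz for fields of algebraic numbers}, Funct. Approx. Comment. Math. 39 (2008).

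\bibitem{FRL} C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. 335 (2006).

\bibitem{Fu} Y. Fujita, \emph{Torsion subgroups of elliptic curves in elementary abelian $2$-extensions of $\Q$}, J. Number Theory 114 (2005).

\bibitem{LL} M. Laska and M. Lorenz, \emph{Rational points on elliptic curves over $\Q$ in elementary abelian $2$-extensions of $\Q$}, J. Reine Angew. Math. 355 (1985).

\bibitem{Lo} N. R. Looper, \emph{The uniform boundedness and dynamical Lang conjectures for polynomials}, arXiv:2105.05240.

\bibitem{LT} J. Lubin and J. Tate, \emph{Formal complex multiplication in local fields}, Ann. of Math. 81 (1965).

\bibitem{MS} P. Morton and J. H. Silverman, \emph{Rational periodic points of rational functions}, Internat. Math. Res. Notices (1994), no. 2.

\bibitem{OA} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 2026.

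\bibitem{Pe} T. Pezda, \emph{Polynomial cycles in certain local domains}, Acta Arith. 66 (1994).

\bibitem{Po} L. Pottmeyer, \emph{Heights and totally $p$-adic numbers}, Acta Arith. 171 (2015); arXiv:1504.04985.

\bibitem{RZ} I. Rajagopal and R. Zhang, \emph{Uniform bounds on periodic points of polynomials with good reduction}, arXiv:2510.26119.

\bibitem{Y} J. W. Yap, \emph{On the number of small points for rational maps}, preprint.

\bibitem{Zh} R. Zhang, \emph{Dynamical uniform boundedness for unicritical polynomials}, arXiv:2609.13431.

\bibitem{Zi} M. Zieve, \emph{Cycles of polynomial mappings}, Ph.D. thesis, University of California, Berkeley, 1996.

\end{thebibliography}

\end{document}
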